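\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\Prob{\mathbb{P}}
\def\cP{\mathcal{P}}
\def\cI{\mathcal{I}}
\def\defn#1{{\em #1}}

\begin{document}

\title[Forcibly connected degree sequences]{Counting forcibly connected degree sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the number of forcibly $k$-connected degree sequences, that is, of those whose
realizations are all $k$-connected. Among the graphical partitions of an even integer $N$,
their proportion has exact order $N^{-k/2}$. Among the zero-free graphical sequences of
length $n$, it converges to a constant $\gamma_k$ strictly between $0$ and $1$, and
$\gamma_k^{1/k}$ tends to $1/2$. We also bound the average cost of Wang's test for forcible
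connectivity. This settles five conjectures of Wang. Four of them hold. The remaining one,
according to which almost all zero-free graphical sequences are forcibly connected, fails,
since $\gamma_1\le 15/16$.
\end{abstract}

\maketitle

{\setcounter{tocdepth}{1}\footnotesize\tableofcontents}
\parskip=5pt

\section{Introduction}
A weakly decreasing sequence of nonnegative integers is \defn{graphical} if it lists the
degrees of a simple graph, called a \defn{realization}. It is \defn{forcibly $k$-connected}
if all its realizations are $k$-connected. Sufficient conditions for this property go back
to Bondy and Boesch (see~\cite{boesch,bondy,choudum}, and~\cite{rao} for a survey of such
properties). These conditions are not necessary, and they do not tell us how common the
property is.

There are two usual ways to ask this question. Let $g(N)$ be the number of graphical
partitions of an even integer $N$, and $D(n)$ the number of zero-free graphical sequences
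of length $n$. We write $g_k(N)$ and $D_k(n)$ for the numbers of those that are forcibly
$k$-connected. On the basis of exhaustive computations, Wang~\cite{wang1,wang2} conjectured that
\begin{equation}\label{wang}
 \frac{g_1(N)}{g(N)}\to0,\qquad \frac{g_2(N)}{g_1(N)}\to0,\qquad
 \frac{D_1(n)}{D(n)}\to1,\qquad \frac{D_2(n)}{D(n)}\to\gamma\in(0,1).
\end{equation}
He also conjectured that his test for forcible connectivity runs in polynomial time on
average. To our knowledge, these five questions have remained open.

We treat all values of $k$ at once. In Proposition~\ref{main_partitions} we show that
\[
 g_k(N)=\Theta\big(N^{-k/2}\,g(N)\big),
\]
which gives the first two statements of~\eqref{wang}, with their exact rates. Graphical
partitions form a vanishing fraction of all partitions~\cite{pittel}, so the limit laws for
random partitions do not carry over to them. We get around this with a cyclic lemma,
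applied at every scale to the short rows and short columns of the diagram. No asymptotic
formula for $g(N)$ is needed.

We then show in Proposition~\ref{main_sequences} that $D_k(n)/D(n)$ has a limit
$\gamma_k\in(0,15/16]$, which we estimate within a power of $k$. Thus the fourth statement
of~\eqref{wang} is true and the third is false. Here we build on the enumeration of
graphical sequences by Balister, Donderwinkel, Groenland, Johnston and Scott~\cite{BDGJS}.
The failure of the third statement follows at once from their theorem, and the work lies
in the existence of the limits. The conjecture on running time is
Proposition~\ref{time}.

\section{Graphical partitions and their slacks}\label{slacks}
Up to the end of Section~\ref{partitions}, the integer $k\ge1$ is fixed, $N$ is even and
large, and $c,C$ denote positive constants that depend only on $k$ and may change from line
to line.

Let $d=(d_1\ge d_2\ge\cdots)$ be a partition of size $|d|$, with conjugate $d'$. Its
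\defn{Durfee size} $\delta=\delta(d)$ is the number of $i$ such that $d_i\ge i$. To give a
partition of Durfee size $\delta$ is to give two arbitrary integer sequences
\begin{equation}\label{frobenius}
 d_1\ge\cdots\ge d_\delta\ge\delta,\qquad d'_1\ge\cdots\ge d'_\delta\ge\delta,
\end{equation}
and then $|d|=\sum_{i\le\delta}(d_i+d_i')-\delta^2$. The \defn{slacks} of $d$ are the numbers
\[
 S_j=S_j(d):=\sum_{i=1}^j(d_i'-d_i-1).
\]
Observe that $|d|\equiv S_\delta\pmod 2$, and that
\begin{equation}\label{EG}
 S_j=j(j-1)+\sum_{i>j}\min(d_i,j)-\sum_{i\le j}d_i\qquad\text{for } j\le\delta.
\end{equation}
We use the following form of the Erd\H os--Gallai criterion (see~\cite{SH}):
\begin{equation}\label{criterion}
 d\text{ is graphical}\quad\Longleftrightarrow\quad
 |d|\text{ is even, and } S_j\ge0\text{ for }1\le j\le\delta.
\end{equation}

Each of the following moves sends graphical partitions to graphical partitions.
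\begin{enumerate}\itemsep=3pt
\item[(M1)] Split a part into several parts, or merge several columns into one. These
operations go down in dominance order, and the graphical partitions of $N$ form a lower
ideal for this order~\cite{RG}.
\item[(M2)] Remove an even number of cells, all lying in columns of index larger than
$\delta$, so as to leave a partition. This preserves $\delta$, and none of
$S_1,\ldots,S_\delta$ decreases.
\item[(M3)] For some $i\le\delta$, add $1$ to each of $d_1,\ldots,d_i$, and insert a new
part equal to $i$. This injective move increases the size by $2i$. It preserves $\delta$
and $S_1,\ldots,S_\delta$.
\end{enumerate}

\subsection*{Tight partitions}
We say that a graphical partition is \defn{$k$-tight} if all its parts are at least $k$,
and $S_j\le1$ for some $j$ with $k+1\le j\le\delta$.

\begin{proposition}\label{tight}
Every $k$-tight partition is forcibly $k$-connected.
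\end{proposition}

\begin{proof}
In a realization, let $K$ consist of the $j$ vertices of degrees $d_1,\ldots,d_j$. For
$v\notin K$, let $\deg_K v$ be the number of neighbors of $v$ in $K$. By~\eqref{EG},
\[
 S_j=2\cdot\#\{\text{non-adjacent pairs in }K\}
     +\sum_{v\notin K}\big(\min(\deg v,j)-\deg_K v\big),
\]
and all terms are nonnegative. Hence $K$ is a clique on at least $k+1$ vertices. Every
other vertex, with at most one exception, has at least $k$ neighbors in $K$. Now, adding a
vertex with at least $k$ neighbors to a $k$-connected graph leaves it $k$-connected. We
conclude by adding the vertices to $K$ one at a time, keeping the exceptional one for last.
\end{proof}

\subsection*{Typical partitions}
Let $m_i:=d_i'-d'_{i+1}$ be the number of rows of length $i$, and $u_i:=d_i-d_{i+1}$ the
number of columns of height $i$. We set
\[
 A_j:=\sum_{i\le j}i\,m_i,\qquad B_j:=\sum_{i\le j}i\,u_i,\qquad Y_j:=A_j-B_j.
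\]
Summation by parts gives
\begin{equation}\label{abel}
 A_j=\sum_{i\le j}d_i'-j\,d'_{j+1},\qquad B_j=\sum_{i\le j}d_i-j\,d_{j+1}.
\end{equation}
It follows that $Y_j=(j+1)S_j-jS_{j+1}$, or equivalently
\begin{equation}\label{slopes}
 \frac{S_j}{j}-\frac{S_{j+1}}{j+1}=\frac{Y_j}{j(j+1)}.
\end{equation}

Write $p(N)$ for the number of partitions of $N$. Erd\H os and Richmond~\cite{ER} proved
that $g(N)\ge c\,p(N)/\sqrt N$. We call a quantity \defn{negligible} if it is
$O(N^{-r}p(N))$ for every $r$. It is then also $O(N^{-r}g(N))$ for every $r$. Put
$J:=\lfloor N^{1/10}\rfloor$.

\begin{proposition}\label{typical}
All but a negligible number of partitions of $N$ have the following properties.
\begin{enumerate}
\item[(i)] At least $c\sqrt N$ distinct multiples of $k!$ larger than $\sqrt N$ occur as
parts. In particular $\delta>J$.
\item[(ii)] For $J/2\le j\le J$, both $|S_j|$ and $|Y_j|$ are at most $j^{3/4}\sqrt N$.
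\end{enumerate}
\end{proposition}

Such partitions are said to be \defn{typical}.

\begin{proof}
We use Fristedt's model~\cite{fristedt}. Give each partition $d$, of any size, a
probability proportional to $q^{|d|}$, where $q=\exp(-\pi/\sqrt{6N})$. The $m_i$ are then
independent, with $\Prob(m_i\ge r)=q^{ir}$. The event $|d|=N$ has probability of order
$N^{-3/4}$, and conditioning on it gives the uniform law. So it suffices to show that, in
this model, (i) and (ii) fail with probability $O(N^{-r})$ for every $r$.

The integers of $(\sqrt N,2\sqrt N]$ occur as parts independently, each with probability
at least $\exp(-2\pi/\sqrt6)$. Chernoff's bound gives (i).

For (ii), observe that $\Prob(i\,m_i\ge t)\le q^t$ for all $i$ and $t$. Take weights
$w_i\in[0,1]$ with $\sum w_i^2\le2j$. By Bernstein's inequality for subexponential
variables~\cite[Thm.~2.8.2]{vershynin}, the sum $\sum w_i\,i\,m_i$ is within
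$\frac13j^{3/4}\sqrt N$ of its mean, except with probability $2\exp(-c\sqrt j)$. The weights
$w_i=\mathbf 1_{i\le j}$ give $A_j$, and the weights $w_i=\min(1,j/i)$ give
$d_1'+\cdots+d_j'$. The model is invariant under conjugation, so $B_j$ and $d_1+\cdots+d_j$
are concentrated around the same two means. We obtain (ii) by subtraction, since
$j\le\frac13j^{3/4}\sqrt N$.
\end{proof}

\section{Splitting a large part}
Let $\cP_k(N)$ be the set of graphical partitions of $N$ whose parts are all at least $k$.
We denote by $\cI_k(N)$ the subset of those that cannot be obtained by adjoining $k+1$
parts equal to $k$ to a graphical partition. These $k+1$ parts are the degrees of a complete
graph. Hence all forcibly $k$-connected partitions of $N$ lie in $\cI_k(N)$.

\begin{proposition}\label{upper}
We have
\begin{equation}\label{upper_bound}
 |\cI_k(N)|\le C\,N^{-k/2}g(N).
\end{equation}
Moreover,
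\begin{equation}\label{growth}
 1-\frac{C}{\sqrt N}\le\frac{g(N-2)}{g(N)}\le1-\frac1{3\sqrt N},
\end{equation}
and the right-hand inequality holds for every even $N\ge4$.
\end{proposition}

\begin{proof}
Let $1\le i<k$. Take a typical $d\in\cP_{i+1}(N)$, and one of the parts $j$ provided by
Proposition~\ref{typical}(i). Split this part into $j/i$ parts equal to $i$. By (M1) the
result lies in $\cP_i(N)$. Its number of parts equal to $i$ determines $j$, and hence $d$.
Thus $|\cP_{i+1}(N)|\le C|\cP_i(N)|/\sqrt N$, up to a negligible term, and therefore
\begin{equation}\label{mindegree}
 |\cP_k(N)|\le C\,N^{-(k-1)/2}g(N).
\end{equation}

Next take a typical $d\in\cI_k(N)$, and split one of the same parts $j$ into $j/k$ parts
equal to $k$. We claim that each $\lambda\in\cP_k(N)$ arises from at most $k+1$ pairs
$(d,j)$. Write $\lambda^{(j)}$ for the partition obtained by merging $j/k$ of the parts of
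$\lambda$ equal to $k$, so that $d=\lambda^{(j)}$. If the claim fails, two of the values $j$
and $j'$ that occur satisfy $j'\ge j'':=j+k(k+1)$. Since $\lambda^{(j')}$ is graphical, so
is $\lambda^{(j'')}$, by (M1). Its Durfee size is at most $\sqrt N<j$. By (M2), we may
shorten its part $j''$ to $j$, and get a graphical partition $f$. But $\lambda^{(j)}$
consists of $f$ and of $k+1$ parts equal to $k$, which contradicts
$\lambda^{(j)}\in\cI_k(N)$. The claim gives $|\cI_k(N)|\le C|\cP_k(N)|/\sqrt N$, up to a
negligible term, and~\eqref{upper_bound} follows from~\eqref{mindegree}.

Since $|\cI_1(N)|=g(N)-g(N-2)$, we also get the left-hand inequality of~\eqref{growth}. For
the other one, let $b$ be the number of graphical partitions of $N$ with $u_1=0$. None of
these is in the image of (M3) with $i=1$, so $g(N)-g(N-2)\ge b$. We now send every graphical
partition of $N$ to one with $u_1=0$, using (M1). If $u_1\ge2$, we merge all the columns of
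height $1$. If $u_1=1$, we merge the column of height $1$ with the first column. If $u_1=0$,
we do nothing. A partition of $N$ has at most $\sqrt{2N}$ distinct column heights, so the
fibers have at most $\sqrt{2N}+2\le3\sqrt N$ elements. Hence $b\ge g(N)/(3\sqrt N)$.
\end{proof}

\section{A cyclic lemma for short rows and columns}
Recall the cyclic lemma of Dvoretzky and Motzkin~\cite{DM}, in the form given by
Spitzer~\cite{spitzer}. If real numbers $x_1,\ldots,x_M$ have sum $A$, then some cyclic
shift of the sequence satisfies
\begin{equation}\label{cyclic}
 x_1+\cdots+x_j\ge jA/M\qquad\text{for all }j\le M.
\end{equation}
Indeed, one extends the sequence periodically, and starts just after an index where
$x_1+\cdots+x_j-jA/M$ is minimal. Starting after a maximum gives the reverse inequalities.

We would like to rotate the sequence $(m_1,2m_2,\ldots,Mm_M)$, but divisibility forbids
this. We therefore go through a simplex.

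\begin{proposition}\label{bounded}
Let $M\ge2$, and choose uniformly a partition of an integer $A\ge0$ into parts at most $M$.
Let $\Delta_j$ be the sum of its parts that are at most $j$, minus $jA/M$. Then each of the
two events
\begin{equation}\label{one_sided}
 \{\Delta_j\ge-M^3\text{ for all }j\le M\},\qquad \{\Delta_j\le M^3\text{ for all }j\le M\}
\end{equation}
has probability at least $1/(3M)$. Moreover, for $1\le j<M$ and $0<\varepsilon\le1$,
\begin{equation}\label{deviation}
 \Prob\big(|\Delta_j|\ge\varepsilon A+2M^3\big)\le6\exp(-\varepsilon^2M).
\end{equation}
\end{proposition}

\begin{proof}
Since $|\Delta_j|\le A$, we may assume that $A>M^3$. Let $\Sigma(A)$ be the simplex of
nonnegative vectors $(x_1,\ldots,x_M)$ with sum $A$. In the coordinates $x_2,\ldots,x_M$,
it has volume $A^{M-1}/(M-1)!$. To the partition with multiplicities $m_i$ we attach the box
\[
 i\,m_i\le x_i<i\,m_i+i,\qquad 2\le i\le M.
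\]
These boxes are disjoint and have equal volumes. In the coordinates $x_2,\ldots,x_M$, their
union contains $\Sigma(A)$ and is contained in $\Sigma(A')$, where $A'=A+M^2$. The ratio of
the volumes of these two simplices is $(1+M^2/A)^{M-1}\le3$. If a point of either simplex
lies in the box of a partition, then
\begin{equation}\label{rounding}
 \big|x_1+\cdots+x_j-j(x_1+\cdots+x_M)/M-\Delta_j\big|\le M^2.
\end{equation}
Indeed, $x_{j+1}+\cdots+x_M$ exceeds $\sum_{i>j}i\,m_i$ by an amount lying in $[0,M^2]$.

The uniform law on $\Sigma(A)$ is invariant under cyclic shifts. So~\eqref{cyclic} holds on
a fraction at least $1/M$ of $\Sigma(A)$, and the same is true of the reverse inequalities.
With~\eqref{rounding}, this proves the assertion about~\eqref{one_sided}.

In the box of a partition counted by~\eqref{deviation}, the points of $\Sigma(A')$ satisfy
\[
 \big|(x_1+\cdots+x_j)/A'-j/M\big|\ge\varepsilon.
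\]
For a uniform point of $\Sigma(A')$, the ratio $(x_1+\cdots+x_j)/A'$ is distributed as the
$j^{\rm th}$ smallest of $M-1$ independent uniform points of $[0,1]$. Hoeffding's inequality
for the binomial law bounds the probability of this deviation by
$2\exp(-2\varepsilon^2(M-1))$. This gives~\eqref{deviation}.
\end{proof}

For $2\le M<\delta(d)$, the \defn{$M$-class} of $d$ is the set of partitions that share with
$d$ the values of $\delta$, $A_M$ and $B_M$, and those of $d_i$ and $d_i'$ for
$M<i\le\delta$. By~\eqref{frobenius}, its elements correspond bijectively to the pairs
formed by a partition of $A_M$ and a partition of $B_M$, both into parts at most $M$. These
two partitions list the short rows and the short columns. By~\eqref{abel}, the size and the
slacks $S_M,\ldots,S_\delta$ are constant on the class.

\begin{proposition}\label{class}
If $d$ is graphical and $Y_M(d)\ge2M^4$, then a fraction at least $1/(9M^2)$ of the
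$M$-class of $d$ is graphical.
\end{proposition}

\begin{proof}
Require the first event of~\eqref{one_sided} for the short rows, and the second one for the
short columns. Then $Y_j\ge jY_M/M-2M^3\ge0$ for all $j\le M$. By~\eqref{slopes}, we get
$S_j/j\ge S_M/M\ge0$ for these $j$. The other conditions of~\eqref{criterion} are inherited
from $d$.
\end{proof}

\subsection*{The first rows and columns}
The first rows and columns of a random partition of $N$ differ by $O(\sqrt N)$. We now show
that this survives conditioning on being graphical. The point is that the cost $9M^2$ in
Proposition~\ref{class} does not depend on $N$, and is much smaller than the gain
in~\eqref{deviation}.

\begin{proposition}\label{hooks}
For at least half of the graphical partitions of $N$, we have $\delta\ge k+2$, and the
numbers $d_1,\ldots,d_{k+2},d'_1,\ldots,d'_{k+2}$ all lie in an interval of length
$C\sqrt N$.
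\end{proposition}

\begin{proof}
Choose $d$ uniformly among the graphical partitions of $N$. It is typical with probability
$1-o(1)$.

We first bound the columns. Suppose that $i\le J<\delta$ and $i\,u_i\ge t$. By (M2),
deleting $2\lfloor t/(2i)\rfloor$ columns of height $i$ leaves a graphical partition, and
this operation is injective. Iterating the right-hand inequality of~\eqref{growth}, we get
\[
 \Prob(\delta>J,\ i\,u_i\ge t)\le\exp\Big(-\frac{t-2i}{6\sqrt N}\Big)
 \le2\exp\Big(-\frac{t}{6\sqrt N}\Big).
\]
We may thus fix a constant $\kappa\ge2$ such that, with probability at least $7/8-o(1)$,
the partition $d$ is typical and
\begin{equation}\label{columns}
 i\,u_i\le\kappa\,i^{1/10}\sqrt N\qquad\text{for all }i\le J.
\end{equation}

Set $\varphi(j):=4\kappa\,j^{9/10}\sqrt N$, and let $L_0\ge k+2$ be a constant to be chosen.
Suppose that $d$ is typical and satisfies~\eqref{columns}, and that $Y_L>\varphi(L)$ for
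some $L\in[L_0,J]$. Take the largest such $L$. By Proposition~\ref{typical}(ii), we have
$L<J/2$. Let $M$ be the first index in $(L,2L]$ with $Y_M\le\varphi(L)/2$, or $M=2L$ if
there is none. In both cases $Y_{M-1}>\varphi(L)/2$, so that
\begin{equation}\label{positive}
 Y_M\ge\varphi(L)/2-M\,u_M\ge\sqrt N\ge2M^4.
\end{equation}
The maximality of $L$ gives $Y_M\le\varphi(M)$. In both cases we thus have
$(L/M)\,Y_M\le2^{-1/10}\varphi(L)$, whence
\begin{equation}\label{gap}
 Y_L-\frac LM\,Y_M\ge(1-2^{-1/10})\,\varphi(L)\ge\frac\kappa8\,M^{9/10}\sqrt N.
\end{equation}
On the other hand, \eqref{columns} gives $B_M\le\kappa M^{11/10}\sqrt N$, and so
$A_M=B_M+Y_M\le5\kappa M^{11/10}\sqrt N$. Put $\varepsilon=M^{-1/5}/100$. Since
$M^3\le N^{3/10}$, it follows from~\eqref{gap} that
\begin{equation}\label{unbalanced}
 \Big|A_L-\frac LMA_M\Big|\ge\varepsilon A_M+2M^3\qquad\text{or}\qquad
 \Big|B_L-\frac LMB_M\Big|\ge\varepsilon B_M+2M^3.
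\end{equation}

Now fix $L<M$, and consider an $M$-class that contains a graphical partition and has
$Y_M\ge2M^4$, as in~\eqref{positive}. By~\eqref{deviation}, a fraction at most
$12\exp(-\varepsilon^2M)$ of the class satisfies~\eqref{unbalanced}. By
Proposition~\ref{class}, a fraction at least $1/(9M^2)$ is graphical. We sum over these
classes, and then over $L$ and $M$. The situation of the previous paragraph thus has
probability at most
\[
 \sum_{M>L_0}108\,M^3\exp\big(-10^{-4}M^{3/5}\big).
\]
We choose $L_0$ so that this is at most $1/8$.

With probability at least $3/4-o(1)$, the partition $d$ is therefore typical,
satisfies~\eqref{columns}, and has $Y_j\le\varphi(j)$ for $L_0\le j\le J$. Then $B_{L_0}$
and $A_{L_0}$ are $O(\sqrt N)$. This bounds $d_1-d_{k+2}$ and $d'_1-d'_{k+2}$, as well as
$Y_j$ for $j<L_0$. Finally, \eqref{slopes} gives
\[
 0\le d_1'-d_1-1=S_1=\frac{S_J}{J}+\sum_{j<J}\frac{Y_j}{j(j+1)}\le C\sqrt N,
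\]
because $\sum j^{-11/10}$ converges.
\end{proof}

\section{Forcibly \texorpdfstring{$k$}{k}-connected partitions}\label{partitions}
We can now establish our first main result.

\begin{proposition}\label{main_partitions}
For each $k\ge1$ there are constants $c,C>0$ such that, for all large even $N$,
\begin{equation}\label{order}
 c\,N^{-k/2}\le\frac{g_k(N)}{g(N)}\le C\,N^{-k/2}.
\end{equation}
\end{proposition}

In particular, $g_1(N)/g(N)$ and $g_2(N)/g_1(N)$ both have order $N^{-1/2}$.

\begin{proof}
The upper bound follows from~\eqref{upper_bound}. By Proposition~\ref{tight}, it remains to
bound from below the number $t(N)$ of $k$-tight partitions of $N$. The moves (M3) with $i=k$
and $i=k+1$ preserve $k$-tightness, and every integer at least $k^2$ is a nonnegative
combination of $k$ and $k+1$. Hence
\begin{equation}\label{monotone}
 t(N')\le t(N)\qquad\text{for all even }N'\le N-2k^2.
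\end{equation}

Let $N_0$ be large and even. Consider the partitions $d$ of $N_0$ given by
Proposition~\ref{hooks}, and let $W=\lceil C\sqrt{N_0}\,\rceil$ bound the length of the
interval. The \defn{core} of $d$ consists of $\delta$ and of the numbers $d_i,d_i'$ for
$k+2\le i\le\delta$. Given the core, each of the other $2k+2$ numbers in~\eqref{frobenius}
has at most $W+1$ possible values, and their sum is known. So we obtain at least
\begin{equation}\label{cores}
 \tfrac12\,g(N_0)\,(W+1)^{-(2k+1)}
\end{equation}
distinct cores. We complete each of them to many $k$-tight partitions.

The differences $S_j-S_{k+1}$, for $k+1\le j\le\delta$, depend only on the core. The same
is then true of
\[
 R:=\max_{k+1\le j\le\delta}(S_{k+1}-S_j).
\]
Since $d$ is graphical, $0\le R\le S_{k+1}(d)\le(k+1)W$. Let $\sigma\in\{R,R+1\}$ be such
that $\sigma+S_\delta-S_{k+1}$ is even. Put $Q=(k+1)W+1$ and $h=\max(d_{k+2},d'_{k+2})$, and
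choose any integers
\[
 Q\le b_1\le\cdots\le b_{k+1}\le2Q,\qquad h+(2k+3)Q\le n\le h+(2k+4)Q.
\]
There are at least $Q^{k+2}/(k+1)!$ choices. Let $\lambda$ be the partition with the given
core and with
\begin{gather*}
 \lambda_i=n-1-b_i\quad(1\le i\le k+1),\\
 \lambda'_1=\cdots=\lambda'_k=n,\qquad \lambda'_{k+1}=n+\sigma-(b_1+\cdots+b_{k+1}).
\end{gather*}
Both sequences are weakly decreasing, with terms at least $h$, so $\lambda$ exists
by~\eqref{frobenius}. Its parts are at least $k$, since $\lambda_1'=\lambda_k'$. For
$j\le k$, we have $S_j(\lambda)=b_1+\cdots+b_j\ge0$. We also have $S_{k+1}(\lambda)=\sigma$.
Hence $S_\delta(\lambda)$ is even, and the minimum of
$S_{k+1}(\lambda),\ldots,S_\delta(\lambda)$ is $\sigma-R\in\{0,1\}$. Thus $\lambda$ is
graphical and $k$-tight.

The partitions so constructed are distinct, and their sizes are within $C_1\sqrt{N_0}$ of
$N_0$, for some constant $C_1$. Using~\eqref{cores}, we get
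\[
 \sum_{|N'-N_0|\le C_1\sqrt{N_0}}t(N')\ \ge\ c\,N_0^{(1-k)/2}\,g(N_0).
\]
Given $N$, take the largest even $N_0$ with $N_0+C_1\sqrt{N_0}\le N-2k^2$. The sum has
$O(\sqrt N)$ terms, each at most $t(N)$ by~\eqref{monotone}. Moreover $N-N_0=O(\sqrt N)$,
so the left-hand inequality of~\eqref{growth} gives $g(N_0)\ge c\,g(N)$. We conclude that
$t(N)\ge c\,N^{-k/2}g(N)$.
\end{proof}

\begin{remark}
The bounds~\eqref{order} also hold for forcibly $k$-edge-connected partitions. Indeed,
these lie in $\cI_k(N)$, and they include the $k$-tight partitions.
\end{remark}

\section{Degree sequences as pairs of paths}
We now fix the length, and consider sequences $n-1\ge d_1\ge\cdots\ge d_n\ge0$. Zeros are
allowed, and the notations of Section~\ref{slacks} refer to the partition formed by the
nonzero terms. Let $G(n)$ be the number of those sequences that are graphical. The main
theorem of~\cite{BDGJS} states that, for some constant $c_0>0$,
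\begin{equation}\label{asymptotic}
 G(n)\sim c_0\,4^n\,n^{-3/4}.
\end{equation}
In particular $D(n)=G(n)-G(n-1)\sim\frac34\,G(n)$.

We recall, in our notations, the encoding used in~\cite{BDGJS}. Let $\alpha$ and $\beta$ be
the binary words of length $n$ whose ones are respectively in positions
\begin{equation}\label{positions}
 s_i=n-d_i+i-1\qquad\text{and}\qquad s_i'=n-d_i'+i,\qquad1\le i\le\delta.
\end{equation}
By~\eqref{frobenius}, this gives a bijection onto the pairs of words that have equally many
ones and satisfy $\alpha_n=0$. We may view these as pairs of lattice paths with common
endpoints. The \defn{height} and the \defn{area} at time $t$ are defined by
\begin{equation}\label{walk}
 y_t=y_{t-1}+\beta_t-\alpha_t,\qquad a_t=a_{t-1}+y_t,
\end{equation}
starting from $y_0=a_0=0$. Explicitly,
\[
 a_t=\max_{0\le j\le\delta}\sum_{i\le j}(t+1-s_i')-\max_{0\le j\le\delta}\sum_{i\le j}(t+1-s_i),
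 \qquad S_j=\sum_{i\le j}(s_i-s_i').
\]
So nonnegative slacks force nonnegative areas. Conversely, for $t=s'_j$ the first maximum is
attained at $j$, and $S_j\ge a_t$. Finally $a_n=S_\delta$. Hence $d$ is graphical if and
only if all the $a_t$ are nonnegative and $a_n$ is even.

\subsection*{Other starting points}
Let $H_{y,a}(n)$ be the number of pairs of words of length $n$ for which the
recursion~\eqref{walk}, started from $(y_0,a_0)=(y,a)$, satisfies
\[
 y_n=0,\qquad\alpha_n=0,\qquad a_t\ge0\quad\text{for }0\le t\le n.
\]
This number is weakly increasing in $a$, and vanishes for $a<0$. We write $H(n)$ for
$H_{0,0}(n)$. We say that $(y,a)$ is \defn{admissible} if $y\le0\le a$, or if $y>0$ and
$a\ge y(y+1)/2$. A walk from $(0,0)$ with nonnegative areas only visits admissible points.

\begin{proposition}\label{ratio}
Let $(y,a)$ be admissible. Among the pairs counted by $H_{y,a}(n)$, the number having $a_n$
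even is $\frac12H_{y,a}(n)+O(4^n/n)$. Moreover, the limit
\[
 V(y,a):=\lim_{n\to\infty}\frac{H_{y,a}(n)}{H(n)}
\]
exists. It is at most $C(1+|y|)(1+a+y^4)$, with $C$ absolute, and at least $1$ when $y\ge0$.
\end{proposition}

For related ratio limits, for integrated random walks with a free endpoint, see~\cite{DW}.

\begin{proof}
The number of subsets of $\{1,\ldots,m\}$ with a given sum is $O(2^mm^{-3/2})$
(see~\cite{SS}). Once $\alpha$ is fixed, $a_m$ differs by a constant from
$\sum_{t\le m}(m+1-t)\beta_t$. Hence
\begin{equation}\label{anti}
 \text{at most }C\,4^mm^{-3/2}\text{ pairs of length $m$ give $a_m$ a prescribed value,}
\end{equation}
whatever the starting point.

Let $\ell=\lceil\log_2n\rceil$, and group the times $n-2\ell,\ldots,n-1$ into $\ell$ blocks
$\{t,t+1\}$. Discard the pairs such that $\beta_t=\beta_{t+1}$ in every block, and those
whose area vanishes at some time $t\ge n-2\ell$. By~\eqref{anti}, these number $O(4^n/n)$.
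In any other pair counted by $H_{y,a}(n)$, exchange $\beta_t$ and $\beta_{t+1}$ in the first
block where they differ. This shifts $a_t,\ldots,a_n$ by $\pm1$, so it changes the parity of
$a_n$ and preserves all the conditions. The operation is injective, and the first assertion
follows. In particular $H(n)\sim2G(n)\sim2c_0\,4^nn^{-3/4}$.

Suppose that $y\le0$. Then the minimum of $a_0,\ldots,a_n$ is attained at some time of
height zero. Indeed, the first time $t$ at which it is attained has $y_t\le0$. If $y_t<0$,
then $t<n$ and $y_{t+1}\ge0$, which forces $y_{t+1}=0$ and $a_{t+1}=a_t$. Cut the pair at
the first time $m$ of height zero and minimal area. If $m<n$, the second piece is an
arbitrary pair counted by $H(n-m)$. Let $f_m$ be the number of possible first pieces of
length $m$. Since their final area lies in $[0,a]$, we have $f_m\le C(a+1)4^mm^{-3/2}$ for
$m\ge1$, by~\eqref{anti}. Now
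\[
 H_{y,a}(n)=\sum_{m<n}f_m\,H(n-m)+O(f_n).
\]
After division by $H(n)$, the error term and the terms with $m>n/2$ contribute
$O(n^{-1/2})$. Dominated convergence applies to the other terms. We get
$V(y,a)=\sum_mf_m4^{-m}\le C(a+1)$.

For $y>0$, the existence of the limit follows by induction on $y$, from the first step
decomposition
\begin{equation}\label{step}
 H_{y-1,a-y}(n+1)=H_{y,a}(n)+2H_{y-1,a-1}(n)+H_{y-2,a-2}(n).
\end{equation}
Each of the other three starting points in~\eqref{step} is admissible or has negative area.
To bound the limit, put $m=y^2$. Exactly $\binom{2m}{m+y}\ge c\,4^m/y$ pairs of length $m$
lead from height $0$ to height $y$, and along them the area never drops by more than $m^2$.
Thus
\[
 H_{0,a+m^2}(n+m)\ge\binom{2m}{m+y}H_{y,a}(n),
\]
and $V(y,a)\le Cy\,V(0,a+y^4)$.

Finally, when $y\ge0$, the area does not decrease before the height first reaches $0$. So
$H_{y,a}(n)\ge\sum_{m<n}r_mH(n-m)$, where $r_m$ counts the pairs of length $m$ that first
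reach height $0$ at time $m$. The height is a recurrent random walk, so $\sum r_m4^{-m}=1$,
and $V(y,a)\ge1$.
\end{proof}

Let $d$ be uniform among the $G(n)$ graphical sequences, and let $w$ be a pair of words of
length $T$. If the areas of $w$ are nonnegative, and $w$ ends at $(y,a)$, then
Proposition~\ref{ratio} and~\eqref{asymptotic} give
\begin{equation}\label{prefix}
 \lim_{n\to\infty}\Prob\big((\alpha,\beta)\text{ begins with }w\big)=4^{-T}V(y,a)\le C\,T^5\,4^{-T}.
\end{equation}
For any other $w$, the probability is zero.

\subsection*{Patterns}
The \defn{$L$-pattern} of a sequence of length $n$ is the list
\[
 (n-d_1,\ldots,n-d_L;\ n-d_1',\ldots,n-d_L').
\]
Observe that $n-d_i'$ is the number of terms smaller than $i$.

\begin{proposition}\label{patterns}
For each $L$, the $L$-pattern of a uniform graphical sequence of length $n$ converges in law
to a probability distribution on $\mathbb Z^{2L}$. Moreover, for each $R$,
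\[
 \lim_{L\to\infty}\ \lim_{n\to\infty}\Prob(n-d_L\le R)=0.
\]
\end{proposition}

\begin{proof}
By~\eqref{positions}, for $n$ large, prescribing an $L$-pattern amounts to prescribing the
positions of the first $L$ ones of $\alpha$ and of $\beta$. So its probability converges,
by~\eqref{prefix}. There are at most $2(T+1)^L2^T$ pairs of words of length $T$ in which one
of the words has fewer than $L$ ones. By~\eqref{prefix}, their total limiting probability
tends to $0$ as $T\to\infty$. Hence the limiting probabilities of the patterns sum to $1$.

The complementary sequence $\bar d_i=n-1-d_{n+1-i}$ is also uniform. If $n-d_L\le R$, then
$n-\bar d'_R\ge L$. So the second assertion follows from the first, applied to the
$R$-pattern of $\bar d$.
\end{proof}

\section{Forcibly \texorpdfstring{$k$}{k}-connected sequences}
Our second main result is as follows.

\begin{proposition}\label{main_sequences}
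For each $k\ge1$, the limit $\gamma_k:=\lim_{n\to\infty}D_k(n)/D(n)$ exists. We have
\begin{equation}\label{values}
 0<\gamma_k\le\gamma_1,\qquad \frac7{12}\le\gamma_1\le\frac{15}{16},
\end{equation}
and there are absolute constants $c,C>0$ such that
\begin{equation}\label{tail}
 c\,k^{-1/2}\,2^{-k}\le\gamma_k\le C\,k^5\,2^{-k}.
\end{equation}
\end{proposition}

We label the vertices of a realization so that vertex $i$ has degree $d_i$, and we take
$n>k$. If the realization is not $k$-connected, its vertex set splits as
$X\sqcup Z\sqcup X'$, where $|Z|=k-1$, the sets $X$ and $X'$ are nonempty, and no edge joins
$X$ to $X'$. One of the vertices $1,\ldots,k$ is outside $Z$, and we may assume that it lies
in $X'$. Then
\begin{equation}\label{separation}
 |X|<n-d_k,\qquad\text{and}\qquad d_v\le|X|+k-2\quad\text{for all }v\in X.
\end{equation}

\begin{proof}[Proof of the existence of $\gamma_k$]
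Let $\varepsilon>0$. By Proposition~\ref{patterns}, we may choose $R$, then $L\ge R+k$, and
then finitely many $L$-patterns satisfying
\begin{equation}\label{good}
 n-d_k\le R,\qquad n-d_L>2R,
\end{equation}
whose total limiting probability exceeds $1-\varepsilon$. Fix one such pattern $\pi$. It
suffices to show that the number of graphical sequences with pattern $\pi$ that are not
forcibly $k$-connected, divided by $G(n)$, converges. We take $n$ large, so that
$L\le\delta\le d_L<n-2R$.

Consider a realization with a splitting as above. By~\eqref{separation}, we have $|X|<R$,
and the degrees in $X$ are less than $L$. In particular $X$ avoids $1,\ldots,k$. We may
arrange that $Z=\{1,\ldots,k-1\}$. Indeed, suppose that some $w<k$ lies in $X'$, and take
$z\in Z$ with $z\ge k$. Let $r$ be the number of neighbors of $z$ in $X$. None of these is
adjacent to $w$, and $d_w\ge d_z$. So $w$ has $r$ neighbors that are neither equal nor
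adjacent to $z$, and they lie outside $X$. Exchange these two sets of $r$ neighbors between
$z$ and $w$. The degrees are unchanged, and $z$ no longer has a neighbor in $X$. We may thus
put $w$ in $Z$ and $z$ in $X'$, and repeat.

Call \defn{gadget} a graph $\Gamma$ on a vertex set $X\sqcup\{1,\ldots,k-1\}$, with
$1\le|X|<R$, such that every edge meets $X$, and the degrees of the vertices of $X$ form a
submultiset of $d$. These degrees are less than $L$, so the last condition depends only on
$\pi$. There are finitely many gadgets, up to the names of the elements of $X$. Let
$d-\Gamma$ be the sequence obtained from $d$ by deleting these $|X|$ terms, subtracting
$\deg_\Gamma i$ from $d_i$ for $i<k$, and sorting. If $d-\Gamma$ is graphical, then gluing
$\Gamma$ to one of its realizations gives a realization of $d$ that is not $k$-connected.
Together with the previous paragraph, this shows that $d$ has such a realization if and only
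if $d-\Gamma$ is graphical for some gadget $\Gamma$.

By~\eqref{good}, the lowered terms stay larger than $n-2R>d_L\ge\delta$. So the sorting only
affects the first $L-1$ terms. The deleted terms are less than $L\le\delta$. Hence $d-\Gamma$
has Durfee size $\delta$, its sum has the parity of $|d|$, and its $L$-pattern depends only
on $\pi$ and $\Gamma$. The latter determines the slacks $S_j(d-\Gamma)$ for $j<L$. We say
that $\Gamma$ is \defn{usable} if these are nonnegative. For the other slacks,
\begin{align*}
 S_j(d-\Gamma)&=S_j(d)-\sum_{v\in X}\deg_\Gamma v+\sum_{i<k}\deg_\Gamma i\\
              &=S_j(d)-2E(\Gamma),\qquad\qquad L\le j\le\delta,
\end{align*}
where $E(\Gamma)$ is the number of edges inside $X$.

If no gadget is usable, all graphical sequences with pattern $\pi$ are forcibly
$k$-connected, and we are done. Otherwise, let $\Gamma_0$ be a usable gadget with
$E(\Gamma_0)$ minimal, and let $x$ be the size of its set $X$. By~\eqref{criterion}, if some
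$d-\Gamma$ is graphical, then so is $d-\Gamma_0$. Now $d\mapsto d-\Gamma_0$ is a bijection
from all sequences of length $n$ with pattern $\pi$ to all sequences of length $n-x$ with a
certain pattern $\pi'$, independent of $n$. Indeed, on both sides a sequence is given by its
terms of index larger than $L$ and value at least $L$. These form an arbitrary multiset of
$d_L'-L$ elements of $[L,d_L]$, which the map leaves unchanged. The number we seek is thus
the number of graphical sequences of length $n-x$ with pattern $\pi'$. Its ratio to $G(n)$
converges, by Proposition~\ref{patterns} and~\eqref{asymptotic}.
\end{proof}

\begin{proof}[Proof of \eqref{values} and \eqref{tail}]
Clearly $\gamma_k\le\gamma_1$. Appending two terms equal to $1$ to a zero-free graphical
sequence gives a sequence with a disconnected realization. So $D_1(n)\le D(n)-D(n-2)$, and
$\gamma_1\le15/16$. A graph with $k$ vertices of degree $n-1$ is $k$-connected. So
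$D_k(n)\ge G(n-k)$, and $\gamma_k>0$.

A zero-free graphical sequence with $d_1\ge n-2$ is forcibly connected. These are the
sequences with $\beta_1=1$, and with $\alpha_1=1$ or $\alpha_1\alpha_2=01$.
By~\eqref{prefix}, their limiting probability is $\frac14+\frac1{16}\big(V(1,2)+V(0,1)\big)$.
From~\eqref{step} we get $V(1,1)=2$, so $V(1,2)\ge2$. This probability is thus at least
$7/16$, and $\gamma_1\ge\frac43\cdot\frac7{16}=\frac7{12}$.

A forcibly $k$-connected sequence has $d_n\ge k$, and hence $\beta_1=\cdots=\beta_k=1$. This
leaves $2^k$ prefixes of length $k$, and~\eqref{prefix} gives the upper bound
in~\eqref{tail}.

For the lower bound we may take $k$ large. Consider the pairs of words of length $T=6k$ with
$\beta_1=\cdots=\beta_k=1$. There are $4^T2^{-k}$ of them. We keep those such that
\begin{enumerate}
\item[(a)] every prefix of $\beta_{k+1}\cdots\beta_T$ has at least as many ones as zeros;
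\item[(b)] the word $\alpha_1\cdots\alpha_{3k}$ has at least $k$ ones, and $y_t\ge0$ for all
$t\le T$.
\end{enumerate}
By the ballot theorem, a fraction at least $c/\sqrt k$ satisfies (a). We always have
$y_t\ge0$ for $t\le k$, and $y_t$ has mean $k/2$ for $t\ge k$. By Hoeffding's inequality,
(b) fails for a fraction that is exponentially small in $k$. Each pair that we keep ends at
a point where $V\ge1$. So the total limiting probability of these prefixes is at least
$c\,k^{-1/2}2^{-k}$.

It remains to see that a graphical sequence with such a prefix is forcibly $k$-connected. By
(b) and~\eqref{positions}, we have $n-d_k\le2k+1$. A set $X$ as in~\eqref{separation} would
thus have size $x\le2k$. By (a), at most $x-1$ zeros precede the $(k+x-1)^{\rm th}$ one of
$\beta$. This says that $n-d'_{k+x-1}\le x-1$. So fewer than $x$ terms of $d$ are at most
$x+k-2$, which contradicts~\eqref{separation}.
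\end{proof}

\subsection*{The cost of testing}
Algorithm~1 of~\cite{wang1} decides whether a zero-free graphical sequence $d$ of length $n$
is forcibly connected. Apart from steps of total cost $O(n^2)$, it examines certain
\defn{candidates}. These are submultisets of $d$ having $l$ terms, all less than $l$, for
some $l\le n-1-d_1$. Each candidate and its complement are tested for graphicality in time
$O(n)$. We consider the implementation described in~\cite[Section~3]{wang1}, in which
candidates are listed by their multiplicities. Each one then appears once, and can be
generated in time $O(n)$.

\begin{proposition}\label{time}
Averaged over the zero-free graphical sequences of length $n$, the running time of this
algorithm is $O(n^2)$.
\end{proposition}

\begin{proof}
The complement of a candidate has $n-l$ terms, all less than $n-l$. The candidate and its
complement together determine $d$. The total number of candidates, over all inputs, is
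therefore at most
\[
 \sum_{l=0}^n\binom{2l}{l}\binom{2n-2l}{n-l}=4^n.
\]
By~\eqref{asymptotic}, an input has $O(n^{3/4})$ candidates on average.
\end{proof}

\section{Future considerations}
Three finer questions are not answered here. We expect $N^{k/2}g_k(N)/g(N)$ to converge.
Proving this would seem to require a limit law for the first rows and columns of a random
graphical partition, for which Proposition~\ref{hooks} only gives the scale. We have no
closed formula for $\gamma_1$. Finally, it would be interesting to find the correct power of
$k$ in~\eqref{tail}.

\end{document}
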